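# A short proof of Matsumoto's orbit equivalence theorem for Cuntz–Krieger algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that three relations between one-sided topological Markov shifts coincide: continuous orbit equivalence, conjugacy of the topological full groups by a homeomorphism, and diagonal-preserving isomorphism of the Cuntz–Krieger algebras. We prove this directly from the Cuntz–Krieger relations. The only estimate is one approximation, within 1/2, by a polynomial in the generators.

## 1. Introduction

### The theorem

Let $A$ be an $N\times N$ matrix with entries in $\{0,1\}$ and, as in [CK], with no zero row or column. Let $\sigma_A$ be the left shift on
$$X_A=\{x\in\{1,\dots,N\}^{\mathbb N}: A(x_n,x_{n+1})=1\text{ for all }n\}.$$
Condition (I) of [CK] says that $X_A$ has no isolated points.

A *word* is a nonempty finite string $\mu=\mu_1\cdots\mu_n$ with $A(\mu_r,\mu_{r+1})=1$ for all $r<n$. Its length is $|\mu|$. Its *cylinder* $[\mu]$ is the nonempty clopen set of points that begin with $\mu$.

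The Cuntz–Krieger algebra $\mathcal O_A$ is the universal C\*-algebra generated by partial isometries $S_1,\dots,S_N$ with
$$\sum_j S_jS_j^*=1,\qquad S_i^*S_i=\sum_j A(i,j)S_jS_j^*. \tag{1.1}$$
Put $S_\mu=S_{\mu_1}\cdots S_{\mu_n}$. The diagonal $\mathcal D_A$ is the closed span of the elements $S_\mu S_\mu^*$. It is identified with $C(X_A)$ by $S_\mu S_\mu^*=1_{[\mu]}$.

The *topological full group* $\Gamma_A$ consists of the homeomorphisms $\theta$ of $X_A$ for which there are continuous $k,l:X_A\to\mathbb Z_{\ge0}$ with
$$\sigma_A^{k(x)}(\theta(x))=\sigma_A^{l(x)}(x)\qquad(x\in X_A). \tag{1.2}$$

A homeomorphism $h:X_A\to X_B$ is a *continuous orbit equivalence* if there are continuous $\mathbb Z_{\ge0}$-valued functions $k_1,l_1$ on $X_A$ and $k_2,l_2$ on $X_B$ with
$$\sigma_B^{k_1(x)}(h(\sigma_Ax))=\sigma_B^{l_1(x)}(h(x)),\qquad \sigma_A^{k_2(y)}(h^{-1}(\sigma_By))=\sigma_A^{l_2(y)}(h^{-1}(y)). \tag{1.3}$$
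The preprint [M] calls this a topological orbit equivalence, and also asks that $h$ map orbits onto orbits. That follows from (1.3), since orbits are the classes of the equivalence relation generated by the pairs $(x,\sigma x)$.

**Theorem.** *Let $A$ and $B$ satisfy condition (I), and let $h:X_A\to X_B$ be a homeomorphism. Consider the following statements.*

1. *There is a \*-isomorphism $\Phi:\mathcal O_A\to\mathcal O_B$ with $\Phi(f)=f\circ h^{-1}$ for all $f\in\mathcal D_A$.*
2. *$h$ is a continuous orbit equivalence.*
3. *$h\Gamma_Ah^{-1}=\Gamma_B$.*

*Then (1) ⇔ (2) ⇒ (3). All three are equivalent under the additional hypothesis*

(C) *every column of $A$ and of $B$ contains a $1$ off the diagonal.*

This contains Matsumoto's main theorem [M, Theorem 1.1]. By Gelfand duality, every isomorphism with $\Phi(\mathcal D_A)=\mathcal D_B$ is as in (1) for some $h$. His hypothesis that $A^t$ and $B^t$ satisfy (I) implies (C): if the only $1$ in column $j$ of $A$ is $A(j,j)$, then $jjj\cdots$ is isolated in $X_{A^t}$. Irreducible matrices with condition (I), the setting of the published version, also satisfy (C). Section 5 shows that (C) cannot simply be dropped.

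### Known proofs

The main difficulty is to recover the dynamics, with *continuous* exponents, from an isomorphism of C\*-algebras. I know of two routes.

**Fourier analysis.** Matsumoto expands a unitary normalizing $\mathcal D_A$ in a Fourier series for the gauge action. He shows that the series is finite, using Parseval's identity and the fact that $\mathcal D_A$ is maximal abelian. He then reduces each term to partial isometries in the AF core, analyses those by approximation, and reassembles the pieces [M, 4.2–4.7]. His converse uses the Cuntz–Krieger uniqueness theorem. Normalizing partial isometries of graph algebras had also been described by Hopenwasser, Peters and Power [HPP, Theorem 10.1].

**Groupoid reconstruction.** This is now the standard route; see [Mi1, Theorem 5.1], [MM, Theorem 2.3] and [BCW]. It is short to cite, but it combines four results about the étale groupoid $G_A$ of the shift.

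- $\mathcal O_A\cong C_r^*(G_A)$, which is proved with a uniqueness theorem [BCW, §2].
- Elements of $C_r^*(G_A)$ are functions on $G_A$, normalizers are supported on bisections, and the Weyl groupoid is $G_A$ [Re, §4].
- $G_A$ is the groupoid of germs of a pseudogroup, and orbit equivalence is conjugacy of these pseudogroups [Re, §3], [BCW, §3].
- The action of the full group determines the groupoid [Mi2, Proposition 3.8], [NO].

This route gives more general results, including a version of (1) ⇔ (2) for arbitrary graphs [AER], [CW].

### What is new

The contribution is the proof. On a small enough cylinder, a polynomial in the generators acts as a linear combination of prefix replacements with *constant* coefficients. If the polynomial is within $1/2$ of a normalizing partial isometry, exactly one coefficient has modulus greater than $1/2$. That coefficient identifies the induced map on the whole cylinder, so orbit preservation and continuity of the exponents come in one step.

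This argument, Proposition 3(b), replaces both the Fourier analysis and the groupoid reconstruction. The same expansion removes the uniqueness theorem from the converse. The proof uses no gauge action, conditional expectation, AF core, maximal abelian property or groupoid. Sections 2–4 contain all of it, and quote nothing beyond elementary C\*-algebra theory.

Several ingredients are borrowed. The action on $\ell^2(X_A)$, the unitary induced by $h$, and the idea of realizing the shift locally in $\Gamma_A$ come from [M]. Approximation within $1/2$ is used inside the AF core in [M, Lemma 4.5]; compare [P, Lemma 5.5]. Section 2 is a concrete form of the pseudogroup and involution arguments of [BCW], [Mi2] and [NO]. Our generic points play the role of the points with trivial isotropy in [Re].

We omit the subscript $A$ when only one matrix is involved.

## 2. Tame maps and full groups

Write $\mu\sim\nu$ if the words $\mu$ and $\nu$ have the same last letter. Then $\nu z\mapsto\mu z$ is a homeomorphism $[\nu]\to[\mu]$, called a *prefix replacement*. Call a map from a clopen subset of $X$ to $X$ *tame* if it agrees with a prefix replacement near each point of its domain.

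The restriction of $\nu z\mapsto\mu z$ to a smaller cylinder $[\nu w]$ is the prefix replacement $\nu wz\mapsto\mu wz$. This has two consequences.

- By compactness, the domain of a tame map is a finite disjoint union of cylinders on each of which the map is a prefix replacement.
- Tame maps are closed under restriction to clopen sets, inversion (when injective) and composition. For composition, suppose that $\nu z\mapsto\mu z$ is followed at some point by $\nu'z\mapsto\mu'z$. Then $\mu$ and $\nu'$ begin the same point, so after restricting we may assume $\mu=\nu'$.

**Lemma 1.** *A continuous map $\theta:X\to X$ is tame if and only if it satisfies (1.2) for some continuous $k,l$.*

*Proof.* If $\theta$ is tame, take $k=|\mu|$ and $l=|\nu|$ on each piece $\nu z\mapsto\mu z$ of a partition as above.

Conversely, assume (1.2). Near a given point, $k$ and $l$ are constant. So are the string $\alpha$ of the first $k$ letters of $\theta(x)$, the string $\beta$ of the first $l$ letters of $x$, and the letter $j=x_{l+1}$. On that neighbourhood (1.2) says $\theta(\beta jz)=\alpha jz$. ∎

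Thus $\Gamma$ is the group of tame homeomorphisms. Substituting $x=h^{-1}(y)$ in the first equation of (1.3), and $y=h(x)$ in the second, we also get:

> Statement (2) holds if and only if $h\sigma_Ah^{-1}$ and $h^{-1}\sigma_Bh$ are tame.

Each of (1), (2) and (3) is symmetric under exchanging $(A,h)$ with $(B,h^{-1})$.

**Proof of (2) ⇒ (3).** The prefix replacement $\nu z\mapsto\mu z$ of $X_A$ equals
$$\big(\sigma_A^{|\mu|}|_{[\mu]}\big)^{-1}\circ\sigma_A^{|\nu|}|_{[\nu]}.$$
Its conjugate by $h$ is therefore obtained from the tame map $h\sigma_Ah^{-1}$ by composition, restriction and inversion, and so is tame. Tameness is local, so $h\Gamma_Ah^{-1}\subseteq\Gamma_B$. Symmetry gives equality. ∎

**Proof of (3) ⇒ (2), assuming (C).** For words $\mu\sim\nu$ with disjoint cylinders, let $t(\nu,\mu)\in\Gamma_A$ exchange $\nu z$ with $\mu z$ and fix all other points.

On a cylinder $[ij]$ the shift is $ijz\mapsto jz$. If $i\ne j$, it agrees there with $t(ij,j)$. If $i=j$, use (C) to choose $b\ne j$ with $A(b,j)=1$. The shift then agrees on $[jj]$ with $t(bj,j)\circ t(jj,bj)$.

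By (3), $h\sigma_Ah^{-1}$ agrees with an element of $\Gamma_B$ on each clopen set $h([ij])$, so it is tame. By symmetry, so is $h^{-1}\sigma_Bh$. ∎

## 3. Recognizing tame maps in the algebra

Let $L\subseteq\mathcal O$ be the dense \*-algebra of polynomials in the $S_i$ and $S_i^*$. The projections $S_jS_j^*$ sum to $1$, so they are mutually orthogonal. Hence (1.1) gives
$$S_i^*S_j=0\ \ (i\ne j),\qquad S_i^*S_iS_j=A(i,j)S_j,\qquad S_iS_j=A(i,j)S_iS_j. \tag{3.1}$$
Iterating the first relation of (1.1) gives $\sum_{|\nu|=n}S_\nu S_\nu^*=1$ for every $n\ge1$.

Let $(e_x)_{x\in X}$ be the standard basis of $\ell^2(X)$. The formula
$$S_ie_z=\begin{cases}e_{iz}&\text{if }iz\in X,\\0&\text{otherwise}\end{cases}$$
defines partial isometries satisfying (1.1), and hence an action of $\mathcal O$ on $\ell^2(X)$. We do not assume that this action is faithful.

For fixed $n$, the elements $S_\nu S_\nu^*$ with $|\nu|=n$ are mutually orthogonal projections. They act as multiplication by the nonzero functions $1_{[\nu]}$, so the action is isometric on their span. These spans increase with $n$. This gives the identification $\mathcal D=C(X)$, under which functions act by multiplication and the locally constant functions lie in $L$.

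**Lemma 2.** *Let $p\in L$. For every sufficiently long word $\nu$ there are a finite set $F$ of words $\mu\sim\nu$ and scalars $c_\mu$ such that $pS_\nu=\sum_{\mu\in F}c_\mu S_\mu$. Consequently*
$$p\,e_{\nu z}=\sum_{\mu\in F}c_\mu\,e_{\mu z}\qquad(\nu z\in[\nu]). \tag{3.2}$$
*Call $\nu z$ generic if the points $\mu z$, $\mu\in F$, are distinct. The generic points are dense in $[\nu]$.*

*Proof.* Let $\mu$ be a word with $|\mu|\ge2$. By (3.1), multiplying $S_\mu$ on the left by $S_i$ or $S_i^*$ either gives $0$, or adds or deletes an initial letter to give another word. So a monomial of degree less than $|\nu|$ sends $S_\nu$ to $0$ or to some $S_\mu$ with $\mu\sim\nu$. Collecting terms gives the expansion, and applying it to $e_z$ gives (3.2).

Suppose $\mu z=\mu'z$ with $\mu\ne\mu'$. Then one word extends the other, say $\mu'=\mu w$, and so $z=wz=www\cdots$. Thus only finitely many points of $[\nu]$ are not generic. By condition (I), none of them is isolated. ∎

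It follows that **$L$ acts faithfully**. Indeed, if $p$ acts as $0$, then (3.2) at a generic point shows that every $c_\mu$ is $0$. So for large $n$ we have $p=\sum_{|\nu|=n}(pS_\nu)S_\nu^*=0$.

**Proposition 3.** *Let $\theta:X\to X$ be continuous and let $U\subseteq X$ be clopen.*

(a) *If $\theta|_U$ is tame, then some element of $L$ sends $e_x$ to $e_{\theta(x)}$ for $x\in U$, and to $0$ for $x\notin U$.*

(b) *Suppose that $v\in\mathcal O$ satisfies $v^*v=1_U$ and $fv=v\,(f\circ\theta)$ for all locally constant $f$. Then $\theta|_U$ is tame.*

*Proof.* (a) Partition $U$ into finitely many cylinders $[\nu^{(r)}]$ on which $\theta$ is a prefix replacement $\nu^{(r)}z\mapsto\mu^{(r)}z$. Take $\sum_rS_{\mu^{(r)}}S_{\nu^{(r)}}^*$.

(b) For $x\in U$, the vector $ve_x$ has norm $1$, and $f\cdot ve_x=f(\theta(x))\,ve_x$ for all locally constant $f$. These functions separate points, so
$$ve_x\text{ is }e_{\theta(x)}\text{ times a scalar of modulus }1. \tag{3.3}$$

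Choose $p\in L$ with $\|v-p\|<\frac12$. Given a point of $U$, let $\nu$ be an initial word of it, so long that $[\nu]\subseteq U$ and Lemma 2 applies.

Let $\nu z$ be generic. By (3.3), the vector $pe_{\nu z}$ has exactly one coordinate of modulus greater than $\frac12$, namely the one at $\theta(\nu z)$. By (3.2), its coordinates are $c_\mu$ at the distinct points $\mu z$, and $0$ elsewhere. Hence exactly one $\mu\in F$ has $|c_\mu|>\frac12$, and for this $\mu$
$$\theta(\nu z)=\mu z.$$
The coefficients do not depend on $z$, so neither does $\mu$. Generic points are dense and $\theta$ is continuous, so the equation holds on all of $[\nu]$. ∎

## 4. Proof of (1) ⇔ (2)

Put $\theta=h\sigma_Ah^{-1}$, and let $S_i$ denote the generators of $\mathcal O_A$. The element $S_i^*$ sends $e_x$ to $e_{\sigma_Ax}$ for $x\in[i]$, and to $0$ otherwise.

**(1) ⇒ (2).** For locally constant $f$ on $X_A$ we have
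$$fS_i^*=S_i^*(f\circ\sigma_A),$$
because both sides lie in $L_A$ and agree on every $e_x$. Take $f=g\circ h$, with $g$ locally constant on $X_B$, and apply $\Phi$. The element $v=\Phi(S_i^*)$ satisfies
$$gv=v\,(g\circ\theta),\qquad v^*v=\Phi(S_iS_i^*)=1_{h([i])}.$$
By Proposition 3(b), $\theta$ is tame on each $h([i])$, and hence on $X_B$. By symmetry $h^{-1}\sigma_Bh$ is tame too. ∎

**(2) ⇒ (1).** Since $L_A$ and $L_B$ act faithfully, we may regard them as algebras of operators. Define a unitary $u:\ell^2(X_A)\to\ell^2(X_B)$ by $ue_x=e_{h(x)}$.

The operator $uS_i^*u^*$ sends $e_y$ to $e_{\theta(y)}$ for $y\in h([i])$, and to $0$ otherwise. It lies in $L_B$ by Proposition 3(a). So $uL_Au^*\subseteq L_B$, with equality by symmetry. Thus $\varphi(p)=upu^*$ is a \*-isomorphism $L_A\to L_B$.

The elements $\varphi(S_i)\in\mathcal O_B$ are partial isometries satisfying (1.1). By universality, $\varphi$ extends to a \*-homomorphism $\Phi:\mathcal O_A\to\mathcal O_B$. Likewise $\varphi^{-1}$ extends, and the two extensions are mutually inverse by density. Finally, $\Phi(f)=ufu^*=f\circ h^{-1}$ for locally constant $f$, so $\Phi(f)=f\circ h^{-1}$ on $\mathcal D_A$ by continuity. ∎

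This completes the proof of the theorem.

## 5. Two complements

Neither of these is used above.

### The normalizer

Matsumoto deduces his theorem from a split exact sequence [M, Theorem 1.2]
$$1\to\mathcal U(\mathcal D)\to N(\mathcal O,\mathcal D)\to\Gamma\to1.$$
Here $\mathcal U(\mathcal D)$ is the unitary group of $\mathcal D$, and $N(\mathcal O,\mathcal D)$ is the group of unitaries $v\in\mathcal O$ with $v\mathcal Dv^*=\mathcal D$. This sequence also follows from Proposition 3.

For such a $v$, define a homeomorphism $\tau_v$ by $v^*fv=f\circ\tau_v$. Part (b), with $U=X$, gives $\tau_v\in\Gamma$. Part (a) and the faithfulness of $L$ give a homomorphic section of $v\mapsto\tau_v$. The kernel consists of the unitaries commuting with $\mathcal D$. These lie in $\mathcal D$ by the classical fact that $\mathcal D$ is maximal abelian under condition (I) [CK, Remark 2.18].

### Condition (I) alone does not suffice

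The restatement of the theorem as [M, Theorem 5.6] does not repeat the hypothesis on the transposes. The following example shows that some such hypothesis is needed.

Let $B$ have letters $a,b,c,1,2,3$ and transitions
$$a\to a,b,c;\qquad b\to1;\qquad c\to1;\qquad 1\to1,2;\qquad 2\to1,2,3;\qquad 3\to2,3.$$
Let $A$ be obtained by deleting $c$. Both matrices satisfy (I) and have no zero row or column. Put $o=aaa\cdots$.

*Every element of $\Gamma_A$ or $\Gamma_B$ is the identity near $o$.* To see this, give $b,c,1,2,3$ the weights $1,1,1,0,-1$. The weight of each of these letters is the sum of the weights of its successors. Assigning to a cylinder the weight of its last letter therefore defines a finitely additive function $m$ on the clopen sets not containing $o$. Prefix replacements preserve $m$.

An element of either full group has the form $a^nz\mapsto a^{n'}z$ on some cylinder $[a^n]$. So it maps $X\setminus[a^n]$ onto $X\setminus[a^{n'}]$. Now $m(X\setminus[a^n])$ equals $n$ for $A$ and $2n$ for $B$. Hence $n=n'$, as claimed.

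Define a homeomorphism $h:X_A\to X_B$ that fixes $o$ and the points beginning with $1$, $2$ or $3$, and satisfies
$$h(a^{2n}b1z)=a^nb1z,\qquad h(a^{2n+1}b1z)=a^nc1z\qquad(n\ge0).$$
Away from $o$, both $h$ and $h^{-1}$ locally replace an initial word by a word with the same last letter. Together with the claim, this gives $h\Gamma_Ah^{-1}=\Gamma_B$.

On the other hand, $K_0(\mathcal O_A)$ is the abelian group with generators $g_i$ and relations $g_i=\sum_jA(i,j)g_j$; see [Cu, Proposition 3.1] or [Ra, Theorem 7.16]. This gives $K_0(\mathcal O_A)\cong\mathbb Z$ and $K_0(\mathcal O_B)\cong\mathbb Z\oplus\mathbb Z/2$. So (3) holds for $h$, while (1) and (2) fail for every homeomorphism.

## References

[AER] S. E. Arklint, S. Eilers, E. Ruiz, A dynamical characterization of diagonal-preserving \*-isomorphisms of graph C\*-algebras, *Ergodic Theory Dynam. Systems* 38 (2018); arXiv:1605.01202.

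[BCW] N. Brownlowe, T. M. Carlsen, M. F. Whittaker, Graph algebras and orbit equivalence, *Ergodic Theory Dynam. Systems* 37 (2017); arXiv:1410.2308.

[CK] J. Cuntz, W. Krieger, A class of C\*-algebras and topological Markov chains, *Invent. Math.* 56 (1980).

[Cu] J. Cuntz, A class of C\*-algebras and topological Markov chains II, *Invent. Math.* 63 (1981).

[CW] T. M. Carlsen, M. L. Winger, Orbit equivalence of graphs and isomorphism of graph groupoids, *Math. Scand.* 123 (2018); arXiv:1610.09942.

[HPP] A. Hopenwasser, J. R. Peters, S. C. Power, Subalgebras of graph C\*-algebras, *New York J. Math.* 11 (2005); arXiv:math/0409075.

[M] K. Matsumoto, Orbit equivalence of topological Markov shifts and Cuntz–Krieger algebras, arXiv:0707.2114; *Pacific J. Math.* 246 (2010). Numbering refers to the 2007 preprint.

[Mi1] H. Matui, Homology and topological full groups of étale groupoids on totally disconnected spaces, *Proc. London Math. Soc.* 104 (2012).

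[Mi2] H. Matui, Topological full groups of one-sided shifts of finite type, *J. Reine Angew. Math.* 705 (2015); arXiv:1210.5800.

[MM] K. Matsumoto, H. Matui, Continuous orbit equivalence of topological Markov shifts and Cuntz–Krieger algebras, *Kyoto J. Math.* 54 (2014); arXiv:1307.1299.

[NO] P. Nyland, E. Ortega, Topological full groups of ample groupoids with applications to graph algebras, *Internat. J. Math.* 30 (2019); arXiv:1806.11087.

[P] S. C. Power, *Limit Algebras*, Pitman Research Notes in Mathematics 278, Longman, 1992.

[Ra] I. Raeburn, *Graph Algebras*, CBMS Regional Conference Series in Mathematics 103, Amer. Math. Soc., 2005.

[Re] J. Renault, Cartan subalgebras in C\*-algebras, *Irish Math. Soc. Bull.* 61 (2008); arXiv:0803.2284.
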